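# Langevin representation of noisy hyperchaotic delay dynamics: proof, force amplitude and zero-noise limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that, at large gain β, the periodic delayed force of a noisy Ikeda-type dynamics acts as a Gaussian white noise, independent of the external one. The result holds in the long-time limit and for every initial history. It covers first- and second-order delay equations and their Euler maps, and its relative error is O(β^(−1/2) ln β) when the noise intensity is proportional to β. We determine the amplitude of the effective noise, previously a fitting parameter, as a function of the external noise. It is a convergent continued fraction for delay equations and a geometrically convergent series for maps. The similarity functions for anticipated synchronization and parameter mismatch follow with no adjustable constant. For Ikeda maps with feedback strength b > 2, we prove that the chaotic force dominates as the noise is removed, so the noise-free similarity functions are exact in that limit.

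## I. Introduction

A feedback loop with a long delay and a periodic nonlinearity is one of the simplest sources of high-dimensional chaos. A second system driven by such a loop can reproduce the signal, or even anticipate it [1]. Noise and parameter mismatch spoil this agreement, by an amount that is measured with a similarity function [2].

Dorizzi *et al.* [3] argued that at large gain the delayed force behaves as a random force and makes the signal Gaussian. Budini [4] turned this picture into a theory of synchronization. He replaced the force by a white noise of amplitude $\mathcal A$, assumed it to be uncorrelated with the external noises, and obtained similarity functions that fit simulations of delay maps. The replacement was an Ansatz and $\mathcal A$ was fitted. Its dependence on the external noise was left as an open problem.

Related work includes a random-phase approximation for noisy delay circuits [5], and numerical and stochastic-model studies of chaotic diffusion in delay equations [6]. Lei and Mackey [7] documented the Gaussian statistics numerically and formulated conjectures about them (see also Ref. [8]). Rigorous zero-noise results exist for the diffusivity of expanding Bernoulli maps [9], but they do not cover smooth periodic feedback with a growing delay. We know of no proof of the Langevin representation for these systems, with or without noise.

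Here we prove it in the presence of noise, with an error bound, and we determine $\mathcal A$. Some noise is necessary for a statement about all initial histories, because the noiseless Ikeda equation has stable equilibria at arbitrarily large gains [7]. The noise may, however, vanish relative to the gain.

The proof compares the signal at times $t,t-T,t-2T,\dots$ with a one-way chain of phases. This is a version of the space-time picture of delay dynamics [10], and such directed chains were studied in Ref. [11]. The general tools are martingale approximation [12] and the entropy method [13].

Section II proves the representation. Section III gives the similarity function and the force amplitude. Section IV treats vanishing noise and parameter mismatch, and Sec. V treats second-order dynamics. Section VI states the conclusions and what remains open.

## II. Langevin representation of noisy delay dynamics at large gain

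We study
$$
\dot{\mathbf z}(t)=-\Gamma\mathbf z(\lfloor t\rfloor)+\mathbf e\,\{\beta f(x(\lfloor t\rfloor-T))+\xi_x(t)\},\qquad x=\mathbf e\cdot\mathbf z. \tag{1}
$$
Here $\mathbf e$ is a unit vector and the eigenvalues of the matrix $\Gamma$ have positive real parts. The noise is Gaussian, with $\langle\xi_x(t)\xi_x(t')\rangle=\mathcal A_{xx}\delta(t-t')$. The initial history is arbitrary. The function $f(x)=\sum_n f_ne^{inx}$ is smooth, real and not constant. We take $f_0=0$, since a mean force is removed by shifting $\mathbf z$, which only translates $f$.

A fixed number $b\ge0$ distinguishes two cases.

* For $b=0$, every time is a *sampling time* and $\lfloor t\rfloor=t$. Then Eq. (1) is a delay differential equation.
* For $b>0$, the sampling times are the multiples of $\delta t=b/\beta$, the last one not exceeding $t$ is $\lfloor t\rfloor$, and $T=n_0\delta t$.

In the second case, a scalar $\Gamma=\gamma$ gives exactly the map
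$$
x_{n+1}=ax_n+bf(x_{n-n_0})+\xi_n,\qquad a=1-\gamma\delta t,\qquad\langle\xi_n^2\rangle=A_{xx}=\mathcal A_{xx}\delta t. \tag{2}
$$

At sampling times,
$$
\mathbf z(t)=\mathsf G(t)\mathbf z(0)+\int_0^t\mathsf G(t-t')\,\mathbf e\,\{\beta f(x(\lfloor t'\rfloor-T))+\xi_x(t')\}\,dt', \tag{3}
$$
with $\mathsf G(r)=e^{-\Gamma r}$ or $\mathsf G(r)=(1-\Gamma\delta t)^{\lfloor r\rfloor/\delta t}$. For large $\beta$, both kernels decay exponentially and have bounded variation, uniformly in $\beta$. They differ by $O(1/\beta)$ in $L^2$. We write $G=\mathbf e\cdot\mathsf G\mathbf e$, so that $G(r)=1+O(r)$, and set $G=0$ for $r<0$.

### A. The chain of phases

Introduce the fast time and the reduced noise intensity,
$$
s=\beta t,\qquad\kappa=\mathcal A_{xx}/\beta.
$$
In fast time the sampling step is $b$. Let $\mu$ be Lebesgue measure if $b=0$, and otherwise let it give mass $b$ to each multiple of $b$. The chain is
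$$
d\theta_k=f(\theta_{k+1}(\lfloor s\rfloor))\,ds+\sqrt\kappa\,dW_k,\qquad k=0,1,\dots, \tag{4}
$$
with independent Wiener processes and independent uniform initial phases. The *chain of depth $m$* keeps $\theta_0,\dots,\theta_m$ and gives $\theta_m$ no drift.

Put $\Lambda=\max(1,\|f\|_\infty,\|f'\|_\infty)$. Suppose that $\theta_m$ is given any drift bounded by $\Lambda$, with the same initial phases and noises. By successive integration, the phases change by at most
$$
|\delta\theta_k(s)|\le\frac{(\Lambda s)^{m-k+1}}{(m-k+1)!}. \tag{5}
$$
Hence the finite chains converge as $m\to\infty$, which defines the infinite chain. All of them are stationary at sampling times. Indeed, the drift has zero divergence for $b=0$, and each step is a triangular shear for $b>0$.

The phase $\theta_0(0)$ enters $\theta_0(s)$ additively and does not affect the other phases. Therefore the integrated autocorrelation of $f(\theta_0)$ is
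$$
D(\kappa)=\sum_n|f_n|^2\int_{-\infty}^{\infty}e^{-n^2\kappa|s|/2}\chi_n(s)\,\mu(ds),\qquad
\chi_n(s)=\Big\langle e^{in\int_0^sf(\theta_1(\lfloor r\rfloor))dr}\Big\rangle, \tag{6}
$$
where $\chi_n(-s)=\chi_n(s)^*$. We define
$$
\mathcal A=\beta D(\kappa),\qquad R=\mathcal A/\mathcal A_{xx}=D(\kappa)/\kappa. \tag{7}
$$

### B. The representation

Fix $C_0,c_0,\kappa_0>0$. A *test function* is a function with $|\varphi(t)|\le C_0e^{-c_0|t|}$ and total variation at most $C_0$. For two test functions, let
$$
Z_t=\int_0^\infty\{\varphi(t'-t)\,\beta f(x(\lfloor t'\rfloor))+\psi(t'-t)\,\xi_x(t')\}\,dt'.
$$
If the force were an independent white noise of amplitude $\mathcal A$, then $Z_t$ would tend in law to a centered Gaussian variable $Z$ of variance $\mathcal A\|\varphi\|^2+\mathcal A_{xx}\|\psi\|^2$. Here $\|\cdot\|$ is the $L^2$ norm.

**Result 1.** *There are constants $\varepsilon_0,C>0$ with the following property. Suppose that $\beta\ge e$, $0<\kappa\le\kappa_0$ and*
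$$
\varepsilon\equiv\frac{\ln\beta}{\kappa^2\sqrt\beta}\le\varepsilon_0 .
$$
*Then, for every $\Phi\in C^2$ with $|\Phi'(0)|\le1$ and $|\Phi''|\le1$,*
$$
\limsup_{t\to\infty}\left|\Big\langle\Phi\Big(\frac{Z_t}{\sqrt{\mathcal A+\mathcal A_{xx}}}\Big)\Big\rangle-\Big\langle\Phi\Big(\frac{Z}{\sqrt{\mathcal A+\mathcal A_{xx}}}\Big)\Big\rangle\right|\le C\varepsilon. \tag{8}
$$

Here and below, constants do not depend on $\beta$, $\kappa$ or the history. They are uniform when $T>0$ and the stable matrix $\Gamma$ range over compact sets.

Equation (8) controls both variances and characteristic functions. Since $Z_t$ is linear in $(\varphi,\psi)$, it also gives joint distributions. The error tends to zero throughout the range $\beta^{3/4}\sqrt{\ln\beta}\ll\mathcal A_{xx}\le\kappa_0\beta$.

### C. Proof of the representation

For small $\varepsilon_0$, the gain is large and $\kappa\ge\beta^{-1/4}$. Put $X(s)=x(s/\beta)$ and $L=\beta T$. Then
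$$
dX=\{f(X(\lfloor s\rfloor-L))+v(s)\}\,ds+\sqrt\kappa\,dW,\qquad v(s)=-\beta^{-1}\mathbf e\cdot\Gamma\mathbf z(\lfloor s\rfloor/\beta). \tag{9}
$$
Let $\mathcal F_s$ be the past of $W$, and define
$$
V=1+\limsup_{s\to\infty}\beta\langle v(s)^2\rangle/\kappa .
$$
This number is finite by Eq. (3). We bound it uniformly in Step 4.

Write $\varphi_\beta(s)=\varphi(s/\beta-t)$, and similarly $\psi_\beta$. Any fixed initial time interval contributes nothing as $t\to\infty$. We may therefore set both functions to zero on such an interval, and assume $\langle v^2\rangle\le\kappa V/\beta$ at every time used below.

Choose a sampling time $\ell$ and a depth $m$ with
$$
16\ln\beta\le\kappa\ell\le C\ln\beta,\qquad m=\lceil2e^2\Lambda\ell+4\ln\beta\rceil\le C\ell .
$$
Note that $\ell/L$ is small.

**Step 1: the force as a stochastic integral.** Let $s$ be a sampling time and let $r=s-u\in[0,\ell]$. Since $\ell<L$, the delayed force up to time $s$ is already known at time $u$. By Eq. (3),
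$$
\bar X(s,u)=X(s)-\sqrt\kappa\int_u^sG\big((s-u')/\beta\big)\,dW(u')
$$
is $\mathcal F_u$-measurable. Given $\mathcal F_u$, the variable $X(s)$ is thus Gaussian with mean $\bar X(s,u)$ and variance
$$
w(r)=\kappa\int_0^rG(r'/\beta)^2dr'=\kappa r+O(\kappa r^2/\beta)\ge\kappa r/2.
$$

Let $P_w$ denote convolution with a centered Gaussian of variance $w$. Because $f_0=0$, the function $P_wf$ and each of its derivatives are $O(e^{-w/2})$. Itô's formula for the martingale $u\mapsto P_{w(s-u)}f(\bar X(s,u))$ gives
$$
f(X(s))=\sqrt\kappa\int_{s-\ell}^sK(s,u)\,dW(u)+O(\beta^{-4}),\qquad K=G(r/\beta)\,P_{w(r)}f'(\bar X(s,u)). \tag{10}
$$

We compare $K$ with
$$
K_0(s,u)=P_{\kappa r}f'\Big(X(u)+\int_u^sf(X(\lfloor u'\rfloor-L))\,du'\Big).
$$
Both are bounded by $Ce^{-\kappa r/4}$. By Eq. (9), their arguments differ by the conditional mean of $\int_u^sv$ given $\mathcal F_u$. Hence
$$
\langle(K-K_0)^2\rangle^{1/2}\le Ce^{-\kappa r/4}\big(r/\beta+\kappa r^2/\beta+r\sqrt{\kappa V/\beta}\big). \tag{11}
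$$

Define the adapted process
$$
H(u)=\int_{[u,u+\ell]}K_0(s,u)\,\mu(ds),\qquad|H|\le C/\kappa.
$$
Insert Eq. (10) in $Z_t/\sqrt{\mathcal A_{xx}}$ and exchange the integrals. We then make two replacements, and measure their cost in root mean square.

* Replace $\varphi_\beta(s)$ by $\varphi_\beta(u)$. Bounded variation gives $\|\varphi_\beta(\cdot+r)-\varphi_\beta\|^2\le Cr$. The cost is at most $C\beta^{-1/2}\int_0^\infty e^{-\kappa r/4}\sqrt r\,dr\le C\varepsilon$.
* Replace $K$ by $K_0$. By Eq. (11), the cost is at most $C\kappa^{-2}\sqrt{V/\beta}$.

Consequently,
$$
\Big\langle\Big(\frac{Z_t}{\sqrt{\mathcal A_{xx}}}-M\Big)^2\Big\rangle\le C\varepsilon^2V,\qquad M=\beta^{-1/2}\int(\varphi_\beta H+\psi_\beta)\,dW. \tag{12}
$$
It remains to show that the quadratic variation $\mathcal Q=\beta^{-1}\int(\varphi_\beta H+\psi_\beta)^2du$ is nearly deterministic.

**Step 2: comparison with the chain.** Absorb the linear drift in $\widetilde W=W+\kappa^{-1/2}\int v\,ds$. Divide the time axis into cells $[j\ell,(j+1)\ell]$. To cell $j$ attach the windows
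$$
[j\ell-kL,\ (j+2)\ell-kL],\qquad0\le k\le m.
$$
The *data* of the cell are the values of $X$ modulo $2\pi$ at the left ends of these windows, together with the increments of $\widetilde W$ inside them.

Use these data as the initial phases and noises of a chain of depth $m$. The true phases $X(j\ell-kL+r)$ obey the same equations, except for the drift of the last one. By Eq. (5), for $k=0,1$ and $r\le2\ell$ they differ from $\theta_k(r)$ by at most $e^{-m}\le\beta^{-4}$. Let $\hat H$ be obtained from $H$, on this cell, by substituting $\theta_0$ and $\theta_1$. Then
$$
|H-\hat H|\le C\kappa^{-1}\ell\beta^{-4}\le C\beta^{-3}. \tag{13}
$$

Let $\Pi$ be the law under which all the data are independent uniform phases and Wiener increments. Under $\Pi$, the phase $\theta_0(u)$ is uniform and independent of the path $\theta_1$. Thus $\langle\hat H\rangle_\Pi=0$. Expanding $f'$ in Fourier modes, we also find
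$$
\rho(u)\equiv\langle\hat H(u)^2\rangle_\Pi=\sum_nn^2|f_n|^2\iint_{[u,u+\ell]^2}e^{-n^2\kappa(s+s'-2u)/2}\chi_n^{(m)}(s-s')\,\mu(ds)\mu(ds'),
$$
where $\chi_n^{(m)}$ refers to depth $m$. The function $\rho$ has period $b$, and is constant if $b=0$.

Replacing $\chi^{(m)}_n$ by $\chi_n$, and then $\ell$ by $\infty$, changes $\rho$ by $O(\beta^{-3})$. Now write $s+s'-2u=|s-s'|+2r$, where $r=\min(s,s')-u$. After averaging $u$ over a period, $r$ is integrated with Lebesgue measure on $(0,\infty)$. This gives a factor $1/(n^2\kappa)$. Comparison with Eq. (6) shows that
$$
\text{the period average of }\rho\text{ is }R+O(\beta^{-3}). \tag{14}
$$

**Step 3: self-averaging.** Let $N=\max\{j\in\mathbb N:3j\ell\le L\}$. Split the cells into runs of $3N$ consecutive cells. Split each run into three *groups*, according to $j$ modulo 3. The $(m+1)N\le C\beta$ windows of a group are disjoint, and each is preceded by a gap of length at least $\ell$. Together with the first gap, they fit in an interval of length at most $(m+1)L$.

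Condition on the past at the start of this interval. On the interval, $X$ is a fixed function of the increments of $\widetilde W$, by Eq. (9). Suppose for a moment that $\widetilde W$ is a Wiener process. Given the past up to a time $\ell$ before a window, its initial phase is then a wrapped Gaussian of variance $\kappa\ell$. Its density relative to the uniform law is at most $1+C\beta^{-8}$. The increments inside the window are independent of all that precedes them. Taking the windows in chronological order, we see that the group's data would have density at most 2 relative to $\Pi$.

We now use two standard facts [14, Proposition 1 and the discussion before it]. A Wiener process with an adapted drift $\int u\,ds$ has relative entropy at most $\frac12\int\langle u^2\rangle ds$ with respect to Wiener measure. Relative entropy does not increase under measurable maps. Averaging over the past by convexity, the actual law of the group's data has relative entropy with respect to $\Pi$ bounded by
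$$
\mathcal E\le\frac{(m+1)L}{2\kappa}\,\frac{\kappa V}{\beta}+\ln2\le CmV. \tag{15}
$$

Let $h$ be the supremum of $|\varphi_\beta|+|\psi_\beta|$ on the run, and put
$$
Y_j=\beta^{-1}\int_{j\ell}^{(j+1)\ell}(\varphi_\beta\hat H+\psi_\beta)^2du .
$$
Under $\Pi$, the $Y_j$ of a group are independent, and
$$
0\le Y_j\le Y_*\equiv\frac{Ch^2\ell}{\beta\kappa^2},\qquad\bar Y\equiv\sum_j\langle Y_j\rangle_\Pi\le Ch^2(1+R).
$$
Take $\lambda=\varepsilon/Y_*$. The inequality $e^z\le1+z+z^2$, valid for $|z|\le1$, gives
$$
\big\langle e^{\lambda|\sum_jY_j-\bar Y|}\big\rangle_\Pi\le2e^{\lambda^2Y_*\bar Y}.
$$
The entropy inequality $\langle U\rangle\le\mathcal E+\ln\langle e^U\rangle_\Pi$ therefore yields
$$
\Big\langle\Big|\sum_jY_j-\bar Y\Big|\Big\rangle\le\frac{Y_*(\mathcal E+\ln2)}{\varepsilon}+\varepsilon\bar Y\le Ch^2\varepsilon(R+V).
$$
In the last step we used $\ell m/(\beta\kappa^2)\le C\varepsilon^2$.

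Each run lasts between $T/2$ and $T$ in the original time, so $\sum h^2\le C$ over all groups. The means $\bar Y$ add up to $\beta^{-1}\int(\varphi_\beta^2\rho+\psi_\beta^2)du$. Replacing $\rho$ by its period average costs $O(\kappa^{-2}\beta^{-1})$, because $\varphi^2$ has bounded variation. With Eqs. (13) and (14), we obtain for large $t$
$$
\langle|\mathcal Q-\Sigma|\rangle\le C\varepsilon(R+V),\qquad\Sigma=R\|\varphi\|^2+\|\psi\|^2. \tag{16}
$$

**Step 4: conclusion.** By Eq. (3), at sampling times $\mathbf e\cdot\Gamma\mathbf z(t)$ is itself of the form $Z_t$, up to a decaying term. Its test functions are $\psi(r)=\mathbf e\cdot\Gamma\mathsf G(-r)\mathbf e\,1_{r<0}$ and $\varphi(r)=\psi(r+T)$. We may adjust $C_0$ and $c_0$ to admit them. Equations (12) and (16) then give $V\le C(1+R)+C\varepsilon V$. For small $\varepsilon_0$, it follows that
$$
V\le C(1+R). \tag{17}
$$

By the time-change theorem for continuous martingales, $M=B(\mathcal Q)$ for a Wiener process $B$, with $\mathcal Q$ a bounded stopping time. Itô's formula gives
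$$
\left|\Big\langle\Phi\Big(\frac{B(\mathcal Q)}{\sqrt{1+R}}\Big)-\Phi\Big(\frac{B(\Sigma)}{\sqrt{1+R}}\Big)\Big\rangle\right|\le\frac{\langle|\mathcal Q-\Sigma|\rangle}{2(1+R)}\le C\varepsilon.
$$
Finally, $|\Phi(z)-\Phi(z')|\le|z-z'|(1+|z|+|z'|)$. Equations (12) and (17) thus allow us to replace $M$ by $Z_t/\sqrt{\mathcal A_{xx}}$ at a cost $C\varepsilon$. This proves Eq. (8). ∎

## III. Anticipated synchronization and the chaotic force amplitude

Let the slave $y$ be the output of a linear system of the same kind, with Green function $G_y$. It is driven by
$$
\sqrt\alpha\,\beta f(x(\lfloor t\rfloor-T'))+\xi_y(t).
$$
Here $\alpha>0$ is fixed. The external noises are jointly Gaussian and white, with cross intensity $\mathcal A_{xy}$ and with $\mathcal A_{yy}\le C\mathcal A_{xx}$. The delay $T'\ge0$ and the lag $\tau$ are bounded sampling times. The similarity function is
$$
S^2(\tau)=\lim_{t\to\infty}\frac{\langle[x(t+\tau)-y(t)]^2\rangle}{\sqrt{\langle x^2(t)\rangle\langle y^2(t)\rangle}}.
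$$
Our estimates hold for both the upper and the lower limit, taken along sampling times.

Write $\xi_y$ as $(\mathcal A_{xy}/\mathcal A_{xx})\xi_x$ plus an independent noise. Every linear combination of values of $x$ and $y$ is then a variable $Z_t$, plus an independent Gaussian variable and a decaying term. Moreover, $R$ is bounded below for $\kappa\le\kappa_0$, as we show in the two subsections that follow. Result 1 with $\Phi(z)=z^2/2$ gives
$$
S^2(\tau)=\frac{(\mathcal A+\mathcal A_{xx})\|G\|^2+(\alpha\mathcal A+\mathcal A_{yy})\|G_y\|^2-2\sqrt\alpha\,\mathcal A\,\Xi(\tau-\Delta)-2\mathcal A_{xy}\Xi(\tau)}{\sqrt{(\mathcal A+\mathcal A_{xx})(\alpha\mathcal A+\mathcal A_{yy})}\;\|G\|\,\|G_y\|}+O(\varepsilon), \tag{18}
$$
where $\Delta=T-T'$ and $\Xi(\tau)=\int G(r+\tau)G_y(r)\,dr$.

Anticipated synchronization corresponds to $G=G_y=e^{-\gamma r}$, $\alpha=1$ and $T'=0$. Then
$$
S^2(\tau)=\frac{2\mathcal A(1-e^{-\gamma|\tau-T|})+\mathcal A_{xx}+\mathcal A_{yy}-2\mathcal A_{xy}e^{-\gamma|\tau|}}{\sqrt{(\mathcal A+\mathcal A_{xx})(\mathcal A+\mathcal A_{yy})}}+O(\varepsilon). \tag{19}
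$$
This proves the expression proposed in Ref. [4], with $\mathcal A$ now fixed by Eq. (7). We next evaluate this amplitude.

### A. Delay differential equations

**Result 2.** *Let $b=0$, and let $F$ be a periodic primitive of $f$. There is a positive measure $\nu$ on $[0,16\|F\|_\infty^2]$, independent of $\kappa$ and of mass $\nu_0=\sum_{n\ne0}|f_n|^2/n^2$, such that for every $\kappa>0$*
$$
D(\kappa)=4\kappa\int\frac{d\nu(z)}{\kappa^2+z}=\cfrac{4\nu_0}{\kappa+\cfrac{c_1}{\kappa+\cfrac{c_2}{\kappa+\cdots}}}. \tag{20}
$$
*The coefficients are given by Eq. (21). The convergents are alternately upper and lower bounds, and they converge to $D$. In particular, $R$ is strictly decreasing in $\kappa$.*

The argument adapts the Stieltjes representation of Avellaneda and Majda [15]. The additional ingredient is an operator bound that is uniform in the length of the chain.

*Proof.* Let $(\cdot,\cdot)$ be the scalar product for independent uniform phases. On real functions of zero mean, define $(u,w)_1=\sum_k(\partial_ku,\partial_kw)$, and complete the trigonometric polynomials in this norm. Put
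$$
\mathcal V=\sum_kf(\theta_{k+1})\partial_k,\qquad\mathcal M=2(-\nabla^2)^{-1}\mathcal V.
$$
Two integrations by parts give
$$
(u,\mathcal Mw)_1=2\sum_k\big(F(\theta_{k+1}),\ \partial_ku\,\partial_{k+1}w-\partial_{k+1}u\,\partial_kw\big).
$$
Thus $\mathcal M$ is antisymmetric, and its norm is at most $4\|F\|_\infty$.

Let $\mathcal M_m$ be the compression of $\mathcal M$ to functions of $\theta_0,\dots,\theta_m$. Since $f_0=0$, the generator of the chain of depth $m$ is $\mathcal L_m=\frac12\nabla^2(\kappa-\mathcal M_m)$. With $u_0=(-\nabla^2)^{-1}f(\theta_0)$, the integrated autocorrelation in that chain is
$$
2\big(f,(-\mathcal L_m)^{-1}f\big)=4\big(u_0,(\kappa-\mathcal M_m)^{-1}u_0\big)_1 .
$$
The left side tends to $D$, by Eqs. (5) and (6). The operators $\mathcal M_m$ converge strongly to $\mathcal M$, and their resolvents are bounded by $1/\kappa$. Hence
$$
D=4\big(u_0,(\kappa-\mathcal M)^{-1}u_0\big)_1=4\kappa\big(u_0,(\kappa^2-\mathcal M^2)^{-1}u_0\big)_1.
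$$
The spectral theorem for $-\mathcal M^2$ gives the integral in Eq. (20).

Starting from $u_1=\mathcal Mu_0$, the Lanczos recursion
$$
u_{j+1}=\mathcal Mu_j+c_ju_{j-1},\qquad c_j=\|u_j\|_1^2/\|u_{j-1}\|_1^2, \tag{21}
$$
produces orthogonal vectors in which $\mathcal M$ is tridiagonal. The compressions to their first few spans give the convergents of the fraction. These converge by the same resolvent argument, and they alternate because $c_j\ge0$. ∎

For $f=\sin$, the recursion gives
$$
\begin{aligned}
u_0&=\sin\theta_0,\qquad u_1=\cos\theta_0\sin\theta_1,\\
u_2&=\tfrac15\sin\theta_0\cos2\theta_1+\tfrac23\cos\theta_0\cos\theta_1\sin\theta_2,\\
u_3&=\cos\theta_0\big(\tfrac1{50}\sin3\theta_1+\tfrac19\sin\theta_1\cos2\theta_2+\tfrac13\cos\theta_1\cos\theta_2\sin\theta_3\big)-\tfrac{11}{45}\sin\theta_0\sin2\theta_1\sin\theta_2 .
\end{aligned}
$$
The values of $2\|u_j\|_1^2$ are $1$, $1$, $13/30$ and $2237/13500$. Therefore $c_1=1$, $c_2=13/30$ and $c_3=2237/5850$, and
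$$
\frac{2\kappa(\kappa^2+c_2+c_3)}{\kappa^4+(1+c_2+c_3)\kappa^2+c_3}\le D(\kappa)\le\frac{2(\kappa^2+c_2)}{\kappa(\kappa^2+1+c_2)}. \tag{22}
$$

For example, $1.135<D(1)<1.179$. With independent noises of intensities $\mathcal A_{xx}=\mathcal A_{yy}=\beta$, the large-gain value of $S(T)$ thus lies between $0.958$ and $0.968$.

At a fixed ratio $\mathcal A/\mathcal A_{xx}$, the amplitude grows as $\beta$. This corrects, in continuous time, the proportionality to $\beta^2$ stated in Ref. [4]. It agrees with the scaling found numerically without noise in Ref. [7].

### B. Delay maps

For $b>0$, the discrete amplitude is $A=\mathcal A\,\delta t=bD$, and $R=A/A_{xx}$. The limit in Result 1 is $n_0\to\infty$ with $n_0(1-a)=\gamma T$ fixed. The error is of order $\ln n_0/(A_{xx}^2\sqrt{n_0})$.

For $f=\sin$, put $q=e^{-A_{xx}/2}$. Equation (6) becomes
$$
A=\frac{b^2}2\Big[1+2\sum_{j\ge1}q^j\,\mathrm{Re}\,\chi_1(jb)\Big],\qquad|\chi_1|\le1. \tag{23}
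$$
The expansion $e^{ib\sin\theta}=\sum_nJ_n(b)e^{in\theta}$ gives the first coefficients,
$$
\chi_1(b)=J_0(b),\qquad\chi_1(2b)=\sum_n(-1)^nJ_n(b)^2J_0(nb)\,q^{n^2}.
$$
Truncating Eq. (23) after the term $j$ changes $A$ by at most $b^2q^{j+1}/(1-q)$. These Bessel corrections are analogous to those of Rechester and White for the standard map [16]. As the noise grows, $A\to b^2/2$. For $b=3$ this equals $4.5$, the saturation value observed in Ref. [4].

We also need an identity valid for every $f$. The noiseless step of the chain,
$$
(\Theta\theta)_k=\theta_k+bf(\theta_{k+1}),
$$
preserves the uniform product measure. The noisy transition operator is $\mathcal Pg=(\mathcal Ng)\circ\Theta$, where $\mathcal N$ multiplies the Fourier coefficient $\hat g(\mathbf n)$ by $e^{-A_{xx}|\mathbf n|^2/2}$. On functions of zero mean, $\|\mathcal P\|<1$. Hence
$$
g-\mathcal Pg=bf(\theta_0) \tag{24}
$$
is solved by $g=b\sum_{j\ge0}\mathcal P^jf$. Summing the autocorrelation, we obtain
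$$
A=2(g,bf)-\|bf\|^2=\|g\|^2-\|\mathcal Pg\|^2=\sum_{\mathbf n}\big(1-e^{-A_{xx}|\mathbf n|^2}\big)|\hat g(\mathbf n)|^2. \tag{25}
$$
Since $\|g\|\ge\|bf\|/2$, this gives the lower bound on $R$ used in Eq. (18).

## IV. Parameter mismatch in the limit of vanishing noise

The noise-free formulas of Ref. [4] follow from Eq. (18) if $R\to\infty$. This is not automatic. The force could be the time difference of a regular function, and its amplitude could then vanish together with the noise. The next result excludes this possibility.

**Result 3.** *Let $b>0$, and suppose that*
$$
\lambda_b\equiv\frac1{2\pi}\int_0^{2\pi}\ln|bf'(\theta)|\,d\theta>0 .
$$
*Then $A/A_{xx}\to\infty$ as $A_{xx}\to0$. For the nonlinearities $\sin$, $\cos$ and $\cos^2$, one has $\lambda_b=\ln(b/2)$, so the condition is $b>2$.*

The proof first reduces the question to a noiseless equation in a Sobolev space, as is usual in homogenization [17]. It then rules out solutions by comparing the growth of volumes.

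*Proof.* Suppose that $A/A_{xx}\le R_0$ along a sequence $A_{xx}\to0$. By Eq. (25), the solutions $g$ of Eq. (24) are bounded in $L^2$, and $\|g-\mathcal Ng\|^2\le A\to0$. Take a weak limit point, again called $g$. Equation (24), and Fatou's lemma applied to Eq. (25), give
$$
g-g\circ\Theta=bf(\theta_0),\qquad\sum_k\|\partial_kg\|^2\le R_0 .
$$
It follows that all the quantities
$$
I_k(\theta)=\theta_k+g(\theta_{k+1},\theta_{k+2},\dots)
$$
are conserved by $\Theta$.

Fix $n$, and define the $2n\times2n$ matrices
$$
\mathsf B_{kj}=\partial_jI_k,\qquad\mathsf J_{kj}=\partial_j(\Theta^n\theta)_k,\qquad0\le k,j<2n.
$$
For fixed $\theta_{2n},\theta_{2n+1},\dots$, the map $\Theta^n$ acts as a smooth diffeomorphism on the first $2n$ phases. The Sobolev chain rule therefore applies. It gives, almost everywhere,
$$
\mathsf J(\theta)=\mathsf B(\Theta^n\theta)^{-1}\mathsf B(\theta). \tag{26}
$$
The matrix $\mathsf B$ is triangular with unit diagonal, and $\langle\mathrm{Tr}\,\mathsf B^{\mathsf T}\mathsf B\rangle\le2n(1+R_0)$.

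Let $\Omega$ denote the product of the $n$ largest singular values of a matrix. This is the norm of its $n$th exterior power, so it is submultiplicative and bounds every $n\times n$ minor. Since $\det\mathsf B=1$, we have $\Omega(\mathsf B^{-1})=\Omega(\mathsf B)$. Equation (26), invariance of the measure and $\ln z\le z^2/2$ now give
$$
\langle\ln\Omega(\mathsf J)\rangle\le2\langle\ln\Omega(\mathsf B)\rangle\le2n(1+R_0). \tag{27}
$$

On the other hand, a perturbation travels at most one site per step. Thus $\mathsf J_{kj}=0$ for $j>k+n$, and
$$
\mathsf J_{k,k+n}=\prod_{i=1}^nbf'\big((\Theta^{n-i}\theta)_{k+i}\big).
$$
The upper right $n\times n$ block of $\mathsf J$ is therefore triangular. Its determinant is a product of $n^2$ factors $bf'$, each evaluated at a uniformly distributed phase. Hence $\langle\ln\Omega(\mathsf J)\rangle\ge n^2\lambda_b$. This contradicts Eq. (27) for large $n$. ∎

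Now let $\lambda_b>0$, and take any joint limit with
$$
A_{xx}\to0,\qquad\frac{\ln n_0}{A_{xx}^2\sqrt{n_0}}\to0. \tag{28}
$$
By Results 1 and 3, the external noises drop out. The long-time finite-dimensional distributions of $(x,y)/\sqrt{\mathcal A}$ converge to those of two linear systems driven by a single white noise, with their respective delays. Equation (18) becomes
$$
S^2(\tau)\to\frac{\|G(\cdot+\tau-\Delta)-\sqrt\alpha\,G_y\|^2}{\sqrt\alpha\,\|G\|\,\|G_y\|}. \tag{29}
$$

For first-order systems with rates $\gamma$ and $\gamma'$, this limit is
$$
\sqrt{\frac{\gamma'}{\alpha\gamma}}+\sqrt{\frac{\alpha\gamma}{\gamma'}}-\frac{4\sqrt{\gamma\gamma'}}{\gamma+\gamma'}\,e^{-\bar\gamma|\tau-\Delta|},
$$
where $\bar\gamma=\gamma$ for $\tau>\Delta$ and $\bar\gamma=\gamma'$ otherwise. For anticipated synchronization it reduces to $2(1-e^{-\gamma|\tau-T|})$. Both noise-free expressions of Ref. [4] are thus exact in the limit (28). This includes the value $b=3$ used for the master in all the simulations of that work.

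## V. Second-order delay dynamics

The electro-optical model considered in Ref. [4] is
$$
x+\frac{\dot x}\gamma+\frac1\vartheta\int_0^tx\,dt'=\beta_0\cos^2[x(t-T)]+\zeta(t),
$$
where $\zeta$ is a white noise. It has the form (1), with
$$
\mathbf z=\Big(x,\int_0^tx\,dt'\Big),\qquad\Gamma=\begin{pmatrix}\gamma&\gamma/\vartheta\\-1&0\end{pmatrix},\qquad\beta=\gamma\beta_0,\qquad\xi_x=\gamma\zeta.
$$
The constant part of $\cos^2$ shifts only the second component of $\mathbf z$. It leaves $f=\frac12\cos2x$.

The substitution $\theta\mapsto2\theta+\pi/2$ turns the corresponding chain into the sine chain with noise intensity $4\kappa$. Therefore
$$
\mathcal A=\tfrac14\beta\,D_{\sin}(4\mathcal A_{xx}/\beta).
$$
The Laplace transform of $G$ is $p/(p^2+\gamma p+\gamma/\vartheta)$, and $\|G\|^2=1/(2\gamma)$. Equation (18) then gives the similarity function under simultaneous noise and mismatch, with no fitted parameter.

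The associated map in Ref. [4] has a matrix $\Gamma$ that differs from this one by $O(\delta t)$. It is therefore covered as well, and Eq. (29) holds for it when $b>2$.

## VI. Conclusions

For smooth periodic feedback with additive noise, the Langevin description of Ref. [4] is a limit theorem with an explicit error rate. The Gaussianity of the chaotic force, its whiteness and its independence from the external noise all follow from the dynamics. Equations (20) and (23) determine how its amplitude depends on the noise in this limit, which answers the question left open there. For maps with $\lambda_b>0$, the description survives the removal of the noise.

These results have three limitations.

1. They are asymptotic. We have not evaluated the constant in Eq. (8), so we make no numerical claim for short delays such as $n_0=15$.
2. They do not cover strictly noiseless dynamics, and so do not settle the conjectures of Ref. [7]. Result 3 also does not show that $A$ itself has a positive zero-noise limit.
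3. In continuous time we have not proved that $R\to\infty$ as $\kappa\to0$. For $f=\sin$, Eq. (22) gives only $\lim_{\kappa\to0}R>4.26$. By Eq. (20), the question is equivalent to the divergence of $\int d\nu(z)/z$.

## References

1. H. U. Voss, Phys. Rev. E **61**, 5115 (2000).
2. M. G. Rosenblum, A. S. Pikovsky, and J. Kurths, Phys. Rev. Lett. **78**, 4193 (1997).
3. B. Dorizzi, B. Grammaticos, M. Le Berre, Y. Pomeau, E. Ressayre, and A. Tallet, Phys. Rev. A **35**, 328 (1987).
4. A. A. Budini, *Langevin approach to synchronization of hyperchaotic time-delay dynamics*, arXiv:0810.1237.
5. V. V. Zverev and B. Y. Rubinstein, J. Stat. Phys. **63**, Nos. 1/2 (1991).
6. T. Albers *et al.*, arXiv:2202.07651; T. Albers, D. Müller-Bender, L. Hille, and M. Weigel, arXiv:2609.38505.
7. J. Lei and M. C. Mackey, Phys. Rev. E **84**, 041105 (2011); arXiv:1105.1580.
8. M. C. Mackey and M. Tyran-Kamińska, arXiv:2011.14643.
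9. G. Iyer and J. Nolen, arXiv:2409.12410; W. Cooperman, G. Iyer, and J. Nolen, arXiv:2505.19378.
10. F. T. Arecchi, G. Giacomelli, A. Lapucci, and R. Meucci, Phys. Rev. A **45**, R4225 (1992).
11. N. Detering, J.-P. Fouque, and T. Ichiba, arXiv:1805.01962.
12. M. I. Gordin, Soviet Math. Dokl. **10**, 1174 (1969).
13. M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).
14. J. Lehec, *Representation formula for the entropy and functional inequalities*, arXiv:1006.3028.
15. M. Avellaneda and A. J. Majda, Commun. Math. Phys. **138**, 339 (1991).
16. A. B. Rechester and R. B. White, Phys. Rev. Lett. **44**, 1586 (1980).
17. R. N. Bhattacharya, V. K. Gupta, and H. F. Walker, SIAM J. Appl. Math. **49**, 86 (1989).
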